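\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,lmodern,hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}_0^\infty}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dv}{\operatorname{div}_\mu}

\begin{document}

\title[A pointwise proof of second-order Brascamp-Lieb inequalities]{A pointwise identity for second-order Brascamp-Lieb inequalities and spectral estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the second-order Brascamp-Lieb inequality of Bonnefont and Joulin, and of their lower bound on the $(d+1)^{th}$ positive eigenvalue of a diffusion operator on $\R^d$. The inequality comes from one pointwise identity, obtained by multiplying the differentiated Poisson equation by a reflected gradient. The eigenvalue bound follows from a special case of the same identity by counting dimensions. No operator theory on vector fields is used. The argument also gives a smaller remainder term, and shows that the weight in the eigenvalue bound need not come from a diffeomorphism.
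\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proofs of the two main theorems of Bonnefont and Joulin \cite{BJ}. They concern the diffusion operator
$$
Lf = \Delta f - (\nabla V)^T \, \nabla f
$$
on $\R^d$ and its invariant probability measure $\mu$, whose density is proportional to $e^{-V}$. \smallskip

When $\nabla^2 V$ is positive-definite, the inequality of Brascamp and Lieb \cite{BL} bounds the variance of $f$ by $\int (\nabla f)^T (\nabla^2 V)^{-1} \nabla f \, d\mu$. Cordero-Erausquin \cite{cordero} showed that, for $f$ uncorrelated with the coordinates, the Hessian can be reinforced by the spectral gap of $-L$. In another direction, Arnaudon, Bonnefont and Joulin \cite{ABJ} dispensed with convexity by means of an invertible matrix weight $W$, which replaces the Hessian by
$$
K = \nabla^2 V - (LW)\, W^{-1} .
$$
The two improvements are combined in \cite[Theorem 3.2]{BJ}: if $K$ is positive-definite and $f = Lg$, then
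\begin{equation}
\label{eq:BJ}
\Var_\mu (f) \leq \int (\nabla f)^T (\lambda I + K)^{-1} \nabla f \, d\mu + \int (Wm)^T K \, Wm \, d\mu .
\end{equation}
Here $\lambda$ is a Poincar\'e constant for weighted gradients, and $m \in \R^d$ is a weighted mean of $\nabla g$. When $W^T$ is the Jacobian matrix of a diffeomorphism and $K \geq \kappa I$ with $\kappa > 0$, it is deduced in \cite[Theorem 3.3]{BJ} that
\begin{equation}
\label{eq:BJspec}
\lambda_{d+1} \geq \lambda + \kappa .
\end{equation}
Our references to \cite{BJ} are to the arXiv version of October 2017. \smallskip

The argument of \cite{BJ} is the only one we know in this generality. It is set in a weighted space of vector fields, with the self-adjoint extensions of two matrix operators. The variance is first represented through one of these operators. Centering the weighted gradient then creates mixed terms, which are removed by a second use of the intertwining and a further integration by parts. To pass from \eqref{eq:BJ} to \eqref{eq:BJspec} one has to solve the Poisson equation, and the diffeomorphism serves to turn the condition $m=0$ into orthogonality conditions on $f$. \smallskip

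We replace these steps by two observations. For \eqref{eq:BJ}, write $\nabla g = Y + Z$ with $Z = Wm$, and multiply the differentiated Poisson equation by the reflected field $Y - Z$. Since
$$
(Y-Z)^T K \, (Y+Z) = Y^T K Y - Z^T K Z ,
$$
the mixed terms never arise, and the remainder in \eqref{eq:BJ} appears before any integration. For \eqref{eq:BJspec}, we choose $g$ directly in a spectral subspace of $-L$, where the condition $m=0$ costs at most $d$ dimensions. This uses neither \eqref{eq:BJ}, nor the Poisson equation, nor a diffeomorphism. The only results we quote in the proofs are the essential self-adjointness of the scalar operator $L$, the spectral theorem and the min-max principle. \smallskip

The other ingredients are not new. As in \cite{BJ}, we follow H\"ormander's $L^2$ method \cite{hormander}, complete a square, and apply a Poincar\'e inequality to $\nabla g$, a device found in \cite{CFM,BC}. The intertwining, which we reprove, is due to \cite{ABJ} and is a matrix form of the classical ground state transform. For $Z=0$ our identity integrates to the weighted Bochner formula of \cite[Lemma 2.2]{BJconvex}. The dimension count is modelled on the proof that the spectral gap of a strictly log-concave measure has multiplicity at most $d$, see \cite{klartag,BC}. On the real line, higher eigenvalues are estimated in \cite{BJline} by a related min-max comparison. \smallskip

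Section \ref{sect:prelim} fixes the notation. Section \ref{sect:BL} contains the identity and the two theorems. In Section \ref{sect:ex} we examine three choices of the weight.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Basic material}
Let $V$ be a smooth function on $\R^d$ with $e^{-V}$ integrable. We write $\Cc$ for the smooth compactly supported functions, and $\Vert \cdot \Vert$ for the $L^2(\mu)$ norm of scalar or vector-valued functions. The operator $L$ is essentially self-adjoint on $\Cc$, see \cite[Section 3.2]{BGL}. Thus $\Cc$ is dense in the domain $\Dom(L)$ for the graph norm $\Vert g \Vert + \Vert Lg \Vert$, and by density
\begin{equation}
\label{eq:energy}
\Vert \nabla g \Vert^2 = - \int g \, Lg \, d\mu \leq \Vert g \Vert \, \Vert Lg \Vert , \qquad g \in \Dom(L).
\end{equation}
Let $0 = \lambda_0 \leq \lambda_1 \leq \cdots$ be the min-max values of $-L$, whose spectrum need not be discrete. By the min-max principle \cite[Section XIII.1]{RS}, if $a > \lambda_n$ then the spectral subspace $E_a \subset \Dom(L)$ of $-L$ for the interval $[0,a]$ has dimension at least $n+1$. \smallskip

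For a smooth vector field $J$, set $\dv J = \sum_k (\partial_k - \partial_k V) J_k$, so that $L = \dv \nabla$. If $\vert J \vert$ and a function $\varphi$ both belong to $L^1(\mu)$, then
\begin{equation}
\label{eq:stokes}
\varphi \leq \dv J \quad \Longrightarrow \quad \int \varphi \, d\mu \leq 0 .
\end{equation}
Indeed, take a non-negative $\chi \in \Cc$ with $\chi(0)=1$ and put $\chi_R = \chi(\cdot/R)$. Then $\int \chi_R \, \varphi \, d\mu \leq - \int (\nabla \chi_R)^T J \, d\mu = O(1/R)$, and we let $R \to \infty$.

\subsection{Intertwinings}
Let $W$ be a smooth map from $\R^d$ to the invertible $d \times d$ matrices; it is called $A^{-1}$ in \cite{BJ}. We keep two of the standing assumptions of that paper:
\begin{equation}
\label{eq:hyp}
\mbox{each matrix } W^T \partial_k W \mbox{ is symmetric, and the entries of } W \mbox{ are in } L^2(\mu).
\end{equation}
The first one says that the matrices $B_k = (\partial_k W) \, W^{-1}$ are symmetric. With $L$ acting entrywise, we have
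\begin{equation}
\label{eq:riccati}
(LW) \, W^{-1} = \sum_k \left( \partial_k B_k - (\partial_k V) \, B_k + B_k^2 \right) ,
\end{equation}
so $K = \nabla^2 V - (LW) \, W^{-1}$ is symmetric too. For a vector field $X$, put
$$
D_k X = \partial_k X - B_k X = W \, \partial_k (W^{-1} X) , \qquad \vert DX \vert^2 = \sum_k \vert D_k X \vert^2 .
$$
Note that $D_k (Wc) = 0$ for every constant vector $c$. By \eqref{eq:riccati}, the operator $\sum_k (\partial_k - \partial_k V + B_k)(\partial_k - B_k)$ expands to $L - (LW) \, W^{-1}$. Since $L \nabla g = \nabla Lg + \nabla^2 V \, \nabla g$, we obtain the intertwining of \cite{ABJ} in the following form: for every smooth $g$,
\begin{equation}
\label{eq:inter}
\sum_k (\partial_k - \partial_k V + B_k) \, D_k \nabla g = \nabla Lg + K \nabla g .
\end{equation}

\section{Brascamp-Lieb inequalities and spectral estimates}
\label{sect:BL}

\subsection{A pointwise identity}
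Both theorems rest on the next lemma.

\begin{lemma}
\label{lemma:key}
Let $g$ be smooth, $f = Lg$ and $c \in \R^d$. Write $\nabla g = Y + Z$ with $Z = Wc$, and define a vector field $J$ by $J_k = f \, \partial_k g + (Y-Z)^T D_k \nabla g$. Then
\begin{equation}
\label{eq:key}
\dv J = f^2 + \vert D \nabla g \vert^2 + 2 \, Y^T \nabla f + Y^T K Y - Z^T K Z .
\end{equation}
\end{lemma}

\begin{proof}
As $D_k Z = 0$, we have $\partial_k (Y-Z) = D_k \nabla g + B_k (Y-Z)$. The product rule and the symmetry of $B_k$ therefore give
$$
\dv J = f^2 + (Y+Z)^T \nabla f + \vert D \nabla g \vert^2 + (Y-Z)^T \sum_k (\partial_k - \partial_k V + B_k) \, D_k \nabla g .
$$
By \eqref{eq:inter} the last sum equals $\nabla f + K(Y+Z)$, and \eqref{eq:key} follows.
\end{proof}

Suppose that $K \geq \kappa I$ for some $\kappa \in \R$. For $g \in \Cc$, integrating \eqref{eq:key} with $c=0$ and using $\int (\nabla g)^T \nabla f \, d\mu = - \Vert f \Vert^2$ gives
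\begin{equation}
\label{eq:bochner}
\Vert D \nabla g \Vert^2 + \kappa \, \Vert \nabla g \Vert^2 \leq \Vert Lg \Vert^2 .
\end{equation}
By \eqref{eq:energy} and \eqref{eq:bochner}, the linear maps $g \mapsto \nabla g$ and $g \mapsto D \nabla g$ are continuous from the graph norm to $L^2(\mu)$. Hence $D \nabla g \in L^2(\mu)$ and \eqref{eq:bochner} holds for every $g \in \Dom(L)$, derivatives being taken in the sense of distributions.

\subsection{Second-order inequalities and spectral estimates}
For $g \in \Dom(L)$, let $W m(g)$ be the orthogonal projection of $\nabla g$, in $L^2(\mu)$, onto the space $\{ Wc : c \in \R^d \}$. Explicitly,
$$
m(g) = \left( \int W^T W \, d\mu \right)^{-1} \int W^T \nabla g \, d\mu .
$$
From now on, $\lambda \geq 0$ is any constant for which the Poincar\'e inequality
\begin{equation}
\label{eq:poincare}
\lambda \, \Vert \nabla g - W m(g) \Vert^2 \leq \Vert D \nabla g \Vert^2
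\end{equation}
holds for all $g \in \Cc$. By the continuity just noted, it then holds on $\Dom(L)$. \smallskip

In the notation of \cite{BJ} we have $S = W^T W$, $S M_A = W^T K W$ and $m_S(A \nabla g) = m(g)$. The spectral gap $\lambda_1^A \vert_{\nabla_A}$ of that paper is the infimum of a Rayleigh quotient over a class containing the fields $A \nabla g$, $g \in \Cc$, on which the quotient equals $\Vert D \nabla g \Vert^2 / \Vert \nabla g - W m(g) \Vert^2$. We may therefore take $\lambda = \lambda_1^A \vert_{\nabla_A}$, and \eqref{eq:poincare} is then inequality (3.6) there.

\begin{theo}
\label{theo:BL}
Under \eqref{eq:hyp} and \eqref{eq:poincare}, suppose that $\lambda I + K$ is positive-definite at every point. Let $g \in \Dom(L)$ be smooth, $f = Lg$ and $m = m(g)$. Then for every $c \in \R^d$,
$$
\Var_\mu (f) \leq \int (\nabla f)^T (\lambda I + K)^{-1} \nabla f \, d\mu + \int (Wc)^T K \, Wc \, d\mu + \lambda \, \Vert W(m-c) \Vert^2 .
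$$
The choice $c = m$ gives \eqref{eq:BJ}, that is, \cite[Theorem 3.2]{BJ}.
\end{theo}

\begin{proof}
Since $K \geq - \lambda I$, both integrals are well defined in $(-\infty, +\infty]$, and we may assume that they are finite. Keep the notation of Lemma \ref{lemma:key} and insert in \eqref{eq:key} the elementary bound $2 \, Y^T \nabla f + Y^T (\lambda I + K) Y \geq - (\nabla f)^T (\lambda I + K)^{-1} \nabla f$. This gives
$$
f^2 + \vert D \nabla g \vert^2 - \lambda \vert Y \vert^2 - (\nabla f)^T (\lambda I + K)^{-1} \nabla f - Z^T K Z \leq \dv J .
$$
As $f$, $Y$, $Z$ and $D \nabla g$ are in $L^2(\mu)$, both $\vert J \vert$ and the left-hand side are integrable. By \eqref{eq:stokes}, the left-hand side has a non-positive integral. This is the claim, because $\Var_\mu(f) \leq \Vert f \Vert^2$ and, by orthogonality and \eqref{eq:poincare},
\[
\lambda \Vert Y \Vert^2 = \lambda \Vert \nabla g - Wm \Vert^2 + \lambda \Vert W(m-c) \Vert^2 \leq \Vert D \nabla g \Vert^2 + \lambda \Vert W(m-c) \Vert^2 . \qedhere
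\]
\end{proof}

The spectral estimate does not depend on Theorem \ref{theo:BL}.

\begin{theo}
\label{theo:spec}
Under \eqref{eq:hyp} and \eqref{eq:poincare}, suppose that $K \geq \kappa I$ for some $\kappa \in \R$. Then
$$
\lambda_{d+1} \geq \lambda + \kappa .
$$
\end{theo}

\begin{proof}
Let $a > \lambda_{d+1}$. Since $\dim E_a \geq d+2$, some non-zero $g \in E_a$ satisfies the $d+1$ linear conditions $\int g \, d\mu = 0$ and $m(g) = 0$. By \eqref{eq:poincare}, \eqref{eq:bochner} and the spectral theorem,
$$
(\lambda + \kappa) \, \Vert \nabla g \Vert^2 \leq \Vert Lg \Vert^2 \leq - a \int g \, Lg \, d\mu = a \, \Vert \nabla g \Vert^2 .
$$
The function $g$ is not constant, so $\lambda + \kappa \leq a$. Now let $a$ decrease to $\lambda_{d+1}$.
\end{proof}

To recover \cite[Theorem 3.3]{BJ}, take $W = J_H^T$, where $J_H$ is the Jacobian matrix of a diffeomorphism $H$. The columns of $W$ are the $\nabla H_i$, so those of $KW = \nabla^2 V \, W - LW$ are the $- \nabla L H_i$. With $\rho$ denoting the smallest eigenvalue, Theorem \ref{theo:spec} reads
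$$
\lambda_{d+1} \geq \lambda_1^A \vert_{\nabla_A} + \inf \, \rho \left( - J_{LH}^T \, (J_H^T)^{-1} \right) .
$$

\section{Examples}
\label{sect:ex}
The proofs are complete at this point. The first two examples show what is gained in the statements, and the third explains the form of assumption \eqref{eq:hyp}.

\subsection{The unweighted case}
Let $W = I$ and $\lambda_1 > 0$. The usual Poincar\'e inequality, applied to each $\partial_i g$, gives \eqref{eq:poincare} with $\lambda = \lambda_1$. Every smooth centered $f \in L^2(\mu)$ equals $Lg$ for a smooth $g \in \Dom(L)$, and $m_i = - \Cov_\mu (f, x_i)$. When $m = c = 0$, Theorem \ref{theo:BL} is Cordero-Erausquin's inequality in the form quoted in \cite{BJ}. \smallskip

For the standard Gaussian measure we have $K = I$, $\lambda = 1$ and $m = - \int \nabla f \, d\mu$. The choice $c = m/2$ halves the remainder of \eqref{eq:BJ} and gives the inequality of \cite{GNP},
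$$
\Var_\mu (f) \leq \frac12 \int \vert \nabla f \vert^2 \, d\mu + \frac12 \left\vert \int \nabla f \, d\mu \right\vert^2 ,
$$
which is an equality for polynomials of degree at most two. In \cite{BJ} this bound, with a further correction, is reached by keeping and expanding an extra term of the proof.

\subsection{Scalar weights}
Let $W = wI$, with $w \in L^2(\mu)$ smooth and positive, and let $\lambda_1(\mu_w)$ be the spectral gap of the probability measure $\mu_w$ proportional to $w^2 \mu$. Its Poincar\'e inequality, applied to each $(\partial_i g)/w$, gives \eqref{eq:poincare} with $\lambda = \lambda_1(\mu_w)$. Hence
$$
\lambda_{d+1} \geq \lambda_1 (\mu_w) + \inf \left( \rho (\nabla^2 V) - \frac{Lw}{w} \right) .
$$
For $d \geq 2$ the matrix $wI$ is a Jacobian only if $w$ is constant, so non-constant scalar weights are not covered by \cite[Theorem 3.3]{BJ}.

\subsection{A rotating weight}
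The symmetry of the matrices $W^T \partial_k W$ and that of $K$ are both assumed in \cite[Section 2.2]{BJ}, where they are listed as equivalent. The former is in fact stronger, and \eqref{eq:BJspec} can fail without it. Let $\mu$ be the standard Gaussian measure on $\R^2$, and let $W$ be the rotation of angle $\theta(x_1)$, where $\theta'(t) = 2 e^{t^2/2}$. Then $L\theta = 0$, so $LW = - (\theta')^2 \, W$ and
$$
K = \left( 1 + (\theta')^2 \right) I \geq 5 I .
$$
Moreover $W^T W = I$, so \eqref{eq:poincare} holds with $\lambda = 1$. Yet $\lambda_3 = 2$. The additional term produced by such weights is displayed in \cite[Lemma 2.2]{BJconvex}, and first-order inequalities for a wider class of weights are studied in \cite{huguet}.

\begin{thebibliography}{99}

\bibitem{ABJ} M. Arnaudon, M. Bonnefont and A. Joulin. Intertwinings and generalized Brascamp-Lieb inequalities. \textit{Rev. Mat. Iberoam.} 34 (2018), 1021--1054.

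\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \textit{Analysis and geometry of Markov diffusion operators}. Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem{BC} F. Barthe and D. Cordero-Erausquin. Invariances in variance estimates. \textit{Proc. Lond. Math. Soc.} 106 (2013), 33--64.

\bibitem{BJ} M. Bonnefont and A. Joulin. Intertwinings, second-order Brascamp-Lieb inequalities and spectral estimates. arXiv:1710.08106, 2017. Journal version: \textit{Studia Math.} 260 (2021).

\bibitem{BJline} M. Bonnefont and A. Joulin. A note on eigenvalues estimates for one-dimensional diffusion operators. arXiv:1906.02496, 2019.

\bibitem{BJconvex} M. Bonnefont and A. Joulin. A note on the spectral gap for log-concave probability measures on convex bodies. arXiv:2302.05207, 2023.

\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \textit{J. Funct. Anal.} 22 (1976), 366--389.

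\bibitem{cordero} D. Cordero-Erausquin. Transport inequalities for log-concave measures, quantitative forms, and applications. \textit{Canad. J. Math.} 69 (2017), 481--501.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \textit{J. Funct. Anal.} 214 (2004), 410--427.

\bibitem{GNP} L. Goldstein, I. Nourdin and G. Peccati. Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula. \textit{Ann. Appl. Probab.} 27 (2017), 1--47.

\bibitem{hormander} L. H\"ormander. $L^2$ estimates and existence theorems for the $\bar\partial$ operator. \textit{Acta Math.} 113 (1965), 89--152.

\bibitem{huguet} B. Huguet. Intertwining relations for diffusions in manifolds and applications to functional inequalities. arXiv:1912.05376, 2019.

\bibitem{klartag} B. Klartag. A Berry-Esseen type inequality for convex bodies with an unconditional basis. \textit{Probab. Theory Related Fields} 145 (2009), 1--33.

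\bibitem{RS} M. Reed and B. Simon. \textit{Methods of modern mathematical physics IV: Analysis of operators}. Academic Press, 1978.

\end{thebibliography}

\end{document}
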